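# Principal components regression for functions without a fourth moment

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the minimax rate for estimating the operator of a functional linear model when the regressors have tail index between 2 and 4. The rate equals the one known for light tails until the smoothness of the operator reaches an explicit threshold. Beyond that threshold, further smoothness is of no use to any estimator. Ordinary principal components regression stops improving at a smaller threshold, which we also find. Deleting a few curves of high leverage gives an estimator which is optimal at every smoothness, and which can be tuned without knowing the smoothness or the tail index. We also obtain the optimal rate for a single principal component whose index grows with the sample size.

## 1. Introduction

Many procedures of functional data analysis begin by projecting the observed curves onto their estimated functional principal components (FPCs), see Ramsay and Silverman (2005) or Horváth and Kokoszka (2012). Regression is the standard example in which the number of components must grow with the sample size.

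Let $X,X_1,\dots,X_N$ be iid mean zero functions whose covariance operator $C$ has eigenvalues $\lambda_j$ and eigenfunctions $v_j$. Write $(x\otimes y)u=\langle x,u\rangle y$, and let $\hat\lambda_j,\hat v_j$ be the eigenpairs of $\widehat C=N^{-1}\sum_iX_i\otimes X_i$. In the model
$$Y_i=\Psi X_i+\varepsilon_i,\tag{1.1}$$
with scalar or functional responses, $\Psi$ is estimated by least squares on the first $L$ scores:
$$\widehat\Psi_L=\sum_{j\le L}\hat\lambda_j^{-1}\,\hat v_j\otimes\Big(\frac1N\sum_{i}\langle X_i,\hat v_j\rangle Y_i\Big).\tag{1.2}$$
Suppose that $\lambda_j\asymp j^{-a}$ and that $\Psi$ has smoothness $r>0$, in the sense that
$$\sum_{j\ge k}\|\Psi v_j\|^2\le k^{-2r},\qquad k\ge1.\tag{1.3}$$

For scores with four moments, and under further conditions on $r$ and the eigenvalue gaps, Hall and Horowitz (2007) showed that (1.2) attains the optimal squared error $N^{-2r/(2r+a+1)}$. Their class $\|\Psi v_j\|\lesssim j^{-\beta}$ corresponds to $r=\beta-1/2$. Functional responses were treated by Imaizumi and Kato (2018), prediction by Cai and Yuan (2012), and discretely observed curves by Yan and Yao (2026). For bounded regressors, analogous rates hold at every smoothness (Blanchard and Mücke, 2018). For the FPCs themselves, with more than four moments, $\|\hat v_j-v_j\|$ is of order $jN^{-1/2}$ up to logarithms (Mas and Ruymgaart, 2015; Jirak and Wahl, 2020).

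Kokoszka, Stoev and Xiong (2019) presented evidence that intraday return curves have a tail index $\alpha\in(2,4)$, so that the fourth moment is infinite. For regularly varying functions they derived stable limits of $\hat v_j$ with $j$ fixed. They also proved that a version of (1.2) is consistent if $L$ grows slowly; for $\lambda_j=j^{-a}$ their conditions require $L^{2a+2}=o(N^{1-2/\alpha})$. We know of no rate for $\Psi$, and no optimality result, in this range of $\alpha$.

We supply both. Set
$$r_*=\frac a2\cdot\frac{3\alpha-4}{4-\alpha},\qquad r_\circ=r_*-\min\Big\{\frac{a(\alpha-2)}{4-\alpha},\ \frac12\Big\}.\tag{1.4}$$
Then $a/2<r_\circ<r_*$. When all projections of $X$ have tails of order at most $t^{-\alpha}$, we prove the following.

* The minimax rate is the classical one with $r$ replaced by $\min(r,r_*)$.
* The estimator (1.2), with the best choice of $L$, has the classical rate with $r$ replaced by $\min(r,r_\circ)$. It is thus optimal exactly when $r\le r_\circ$.
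* After $L$ curves of high leverage are deleted, the same estimator is optimal for all $r$.

We also find the minimax rate when only the tail of $\|X\|$ is restricted.

Several tools come from earlier work. The lower bound on $\widehat C$ follows the truncation method of Koltchinskii and Mendelson (2015). Truncation by estimated leverage was used, under fourth moments, by Ostrovskii and Rudi (2019). A rate analogous to that of Theorem 3.2 appears in mean estimation without a variance (Cherapanamjeri et al., 2022). The proof of Theorem 4.1 uses the weighted perturbation norm of Wahl (2019).

Section 2 lists the assumptions. Section 3 studies $\widehat C$ and its trimmed version, and Section 4 their eigenfunctions and eigenspaces. Section 5 contains the main results, on regression. The proofs are collected in Section 6.

To fix ideas, take $a=2$, as for curves resembling Brownian motion, and $\alpha=5/2$. Then $r_*=7/3$ and $r_\circ=11/6$. Suppose the response depends only on the first score. With light tails, the squared error can be made almost of order $N^{-1}$. Here the best possible order is $N^{-14/23}$, and (1.2) achieves only $N^{-11/20}$. If instead $r=1/2$, then (1.2) is optimal with $L\asymp N^{1/4}$, although no method can consistently estimate an FPC whose index is of order $N^{1/5}$ or larger.

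## 2. Preliminaries

The functions take values in an infinite dimensional separable Hilbert space $H$. The operator norm is denoted by $\|\cdot\|$ and the Hilbert–Schmidt norm by $\|\cdot\|_{\mathcal S}$. We fix $\alpha\in(2,4)$, $a>1$ and positive constants $A,\kappa$.

**Assumption 2.1.** The $v_j$ form a basis of $H$, the $\lambda_j$ are nonincreasing, and $A^{-1}j^{-a}\le\lambda_j\le Aj^{-a}$.

**Assumption 2.2.** For all $u\in H$ and $t>0$,
$$P\big(|\langle X,u\rangle|>t\langle Cu,u\rangle^{1/2}\big)\le\kappa t^{-\alpha}.$$

This is the analog for index $\alpha$ of the fourth moment condition of Cai and Yuan (2012). It holds, for example, for a Gaussian function multiplied by an independent Pareto variable of index $\alpha$. The scores may be dependent, and regular variation is not required.

**Assumption 2.3.** $\lambda_j-\lambda_{j+1}\ge A^{-1}j^{-a-1}$ for all $j$.

Among our upper bounds, only Theorem 4.1 uses Assumption 2.3. All lower bounds hold even when it is imposed.

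The constants $c,K$, and those implied by $\lesssim$ and $\asymp$, depend only on the fixed parameters of the class of laws under consideration. The symbol $O_P$ is always uniform over that class. We call $\phi_N$ a *lower bound* if, for some $c>0$ and all large $N$, every estimator has loss at least $c\phi_N$, with probability at least $c$, under some law in the class. In lower bounds, $A$ and $\kappa$ are taken sufficiently large.

**Lemma 2.1.** *Under Assumption 2.2, for every bounded linear map $T$ into a Hilbert space and every event $D$,*
$$E[\|TX\|^21_D]\lesssim P(D)^{1-2/\alpha}E\|TX\|^2,\qquad P\big(\|TX\|^2>tE\|TX\|^2\big)\lesssim t^{-\alpha/2}.\tag{2.1}$$
*If $Z,Z_1,Z_2,\dots$ are any iid Hilbert space valued variables with $P(\|Z\|>t)\lesssim t^{-\alpha/2}$, then*
$$E\Big\|\frac1N\sum_{i\le N}Z_i-EZ\Big\|\lesssim N^{2/\alpha-1}.\tag{2.2}$$
*Consequently, under Assumption 2.2,*
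$$E\|T_1(\widehat C-C)T_2^*\|_{\mathcal S}\lesssim N^{2/\alpha-1}\big(E\|T_1X\|^2\,E\|T_2X\|^2\big)^{1/2}.\tag{2.3}$$

## 3. The operator $\widehat C$ and its trimmed version

Extreme curves can make $\widehat C$ much larger than $C$ in some directions. They cannot make it much smaller, and they affect only a few eigenvalues. Let $\widehat C_I$ be the sample covariance operator of the curves with indices in $I$.

**Proposition 3.1.** *Suppose Assumptions 2.1 and 2.2 hold and $1\le L\le cN$. With probability at least $1-KN^{2/\alpha-1}$, every operator $\bar C=\widehat C_I$ with $|I|\ge N-L$ satisfies*
$$\bar C+\lambda_L\ge\tfrac34(C+\lambda_L),\qquad\bar\lambda_{\lceil L/2\rceil}\le K_0\lambda_L,\tag{3.1}$$
*where the $\bar\lambda_j$ are its eigenvalues and $K_0\ge1$ is a constant. The first inequality implies $\bar\lambda_L\ge\lambda_L/2$.*

We now define the trimmed operator. Let $n=\lfloor N/2\rfloor$. Let $\widehat C_0$ be the sample covariance operator of the first $n$ curves, and $\hat\lambda_{0L}$ its $L$th eigenvalue. The *leverage* of a function $x$ is
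$$\ell(x)=\big\langle x,(\widehat C_0+\hat\lambda_{0L})^{-1}x\big\rangle .$$
From the next $n$ curves, delete the $L$ with the largest leverage, breaking ties at random. Let $\widetilde C$ be the sample covariance operator of the remaining $n-L$ curves, with eigenpairs $\tilde\lambda_j,\tilde v_j$. The construction does not involve $\alpha$. If an eigenvalue that must be inverted is zero, we set the estimator concerned to zero; this does not happen on the events used below.

**Theorem 3.2.** *Suppose Assumptions 2.1 and 2.2 hold and $1\le L\le cN$. There is an event $\mathcal E$, of probability at least $1-Ke^{-cL}-KN^{2/\alpha-1}$, on which $\widetilde C$ satisfies (3.1), and such that for every $w\in H$,*
$$E\big[1_{\mathcal E}\|(C+\lambda_L)^{-1/2}(\widetilde C-C)w\|^2\big]\lesssim(L/N)^{2-4/\alpha}\langle Cw,w\rangle .$$

## 4. Estimation of eigenfunctions and eigenspaces

We begin with a single FPC, whose index $j$ may depend on $N$. The loss of an estimator $\bar v$ is $\min_\pm\|\bar v\pm v_j\|$.

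**Theorem 4.1.** *Consider the laws satisfying Assumptions 2.1–2.3.*

*(i) If $j\log^{3/2}(ej)=o(N^{1-2/\alpha})$, the loss of $\hat v_j$ is $O_P(jN^{2/\alpha-1})$.*

*(ii) For every sequence $j$, $\min\{1,jN^{2/\alpha-1}\}$ is a lower bound.*

Thus the number of FPCs that can be estimated is $N^{1-2/\alpha}$, up to a logarithmic factor. Regression requires less: the span of the first $L$ estimated FPCs must nearly contain a given function. This remains true for $L$ up to a multiple of $N$. Set
$$\rho_*^2=(L/N)^{2-4/\alpha},\qquad\rho_\circ^2=\min\big\{(L/N)^{\alpha/2-1},\ LN^{4/\alpha-2}\big\}.$$

**Theorem 4.2.** *Suppose Assumptions 2.1 and 2.2 hold and $1\le L\le cN$.*

*(i) Let $Q$ be the projection onto the orthogonal complement of $\tilde v_1,\dots,\tilde v_L$, and let $\mathcal E$ be as in Theorem 3.2. Then, for all $b\in H$, with $\rho=\rho_*$,*
$$E\big[1_{\mathcal E}\|Qb\|^2\big]\lesssim\sum_{j\ge cL}\langle b,v_j\rangle^2+\rho^2\lambda_L\sum_{j\le L}\frac{\langle b,v_j\rangle^2}{\lambda_j}.\tag{4.1}$$

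*(ii) Let $Q$ be defined by $\hat v_1,\dots,\hat v_L$ instead. For each $\delta>0$ there is an event $\mathcal E$, of probability at least $1-\delta-KN^{2/\alpha-1}$, on which $\widehat C$ satisfies (3.1), and for which (4.1) holds for all $b$ with $\rho=\rho_\circ$. The implied constant depends on $\delta$.*

The second term in (4.1) does not vanish even for $b=v_1$. It is the source of the thresholds (1.4).

## 5. Optimal rates in functional linear regression

Let $(X_i,Y_i)$ be iid pairs following (1.1), with responses in a separable Hilbert space. Assume that $E[\varepsilon\mid X]=0$ and $E[\|\varepsilon\|^2\mid X]\le\sigma^2$ for a fixed $\sigma>0$. Denote by $\mathcal P(r)$ the class of such laws which satisfy (1.3) and Assumptions 2.1 and 2.2. For $\gamma\in[0,1/2]$, define
$$\mathcal R_\gamma(\bar\Psi)=\|(\bar\Psi-\Psi)C^\gamma\|_{\mathcal S}^2,\qquad\phi_N(r)=N^{-2(r+a\gamma)/(2r+a+1)}.$$
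The value $\gamma=0$ gives the estimation error, and $\gamma=1/2$ the excess prediction error. Let $\widetilde\Psi_L$ be the estimator (1.2) computed from the $n-L$ pairs retained in Section 3.

**Proposition 5.1.** *In the setting of Theorem 4.2, for any Hilbert–Schmidt operator $\Psi$,*
$$E\big[1_{\mathcal E}\mathcal R_\gamma(\bar\Psi)\big]\lesssim L^{-2a\gamma}\Big\{\sum_{j\ge cL}\|\Psi v_j\|^2+\rho^2L^{-a}\sum_{j\le L}j^a\|\Psi v_j\|^2+\frac{L^{a+1}}N\Big\},$$
*where $(\bar\Psi,\rho)$ is either $(\widetilde\Psi_L,\rho_*)$ or $(\widehat\Psi_L,\rho_\circ)$.*

In particular, both estimators are consistent in probability whenever $L\to\infty$ and $L^{a+1}=o(N)$, regardless of $\alpha$. Our main result is the following.

**Theorem 5.2.** *Let $r>0$ and $s=\min(r,r_*)$. The minimax rate over $\mathcal P(r)$ is $\phi_N(s)$. More precisely:*

*(i) If $L\asymp N^{1/(2s+a+1)}$, then $\mathcal R_\gamma(\widetilde\Psi_L)=O_P(\phi_N(s))$.*

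*(ii) $\phi_N(s)$ is a lower bound, also for the squared operator norm. For $r\ge r_*$, this is so even if the response is scalar, the noise is Gaussian, and it is known that $\Psi x=\langle x,v_1\rangle$.*

The next theorem gives the exact rate of the ordinary estimator.

**Theorem 5.3.** *Let $r>0$ and $s=\min(r,r_\circ)$.*

*(i) If $L\asymp N^{1/(2s+a+1)}$, then $\mathcal R_\gamma(\widehat\Psi_L)=O_P(\phi_N(s))$ over $\mathcal P(r)$.*

*(ii) Let $\gamma=0$. There is $c>0$ such that, for all large $N$, some law in $\mathcal P(r)$ satisfies*
$$P\Big(\min_{m\le N}\mathcal R_0(\widehat\Psi_m)\ge c\,\phi_N(s)\Big)\ge c.$$

Part (ii) applies to every rule for selecting the number of components, including an oracle rule.

**Remark.** The threshold $r_*$ is the price of not knowing the $v_j$. If they are known, regress on the true first $L$ scores. By Proposition 3.1, the design matrix is at least $\lambda_L/2$ with probability tending to one. On that event, the omitted scores contribute $O(\sum_{j>L}\|\Psi v_j\|^2)$ to the mean squared error, and the noise contributes $O(L/(N\lambda_L))$. This gives the classical estimation rate for every $r$.

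The best $L$ depends on $a$, $r$ and $\alpha$, but it can be selected by the method of Lepski (1991). Put
$$\hat s_L^2=\frac{\sigma^2}{n-L}\sum_{j\le L}\tilde\lambda_j^{-1}.$$
Among the powers of two not exceeding $\sqrt N$, let $\hat L$ be the smallest $L$ such that $\|\widetilde\Psi_L-\widetilde\Psi_{L'}\|_{\mathcal S}\le3(\hat s_L+\hat s_{L'})$ for all larger $L'$.

**Theorem 5.4.** *Let $\gamma=0$. Suppose in addition that $E[\|\varepsilon\|^{2q}\mid X]\le K$ for some $q\in(1,2]$. Then $\mathcal R_0(\widetilde\Psi_{\hat L})=O_P(\phi_N(\min(r,r_*)))$ over $\mathcal P(r)$.*

Finally, regular variation as used by Kokoszka, Stoev and Xiong (2019) gives a tail bound for the norm, but not Assumption 2.2. Let $\mathcal P'(r)$ be defined as $\mathcal P(r)$, with that assumption replaced by $P(\|X\|>t)\le\kappa t^{-\alpha}$. A regularly varying function of index $\alpha$ satisfies this if its slowly varying factor is bounded, and otherwise satisfies it with any smaller index.

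**Theorem 5.5.** *Let $\gamma=0$, $r\ne a$ and*
$$\phi_N'=\max\big\{N^{-2r/(2r+a+1)},\ N^{-2(1-2/\alpha)\min(r/a,1)}\big\}.$$
*Then $\phi'_N$ is a lower bound over $\mathcal P'(r)$. For each $\delta>0$ there are a deterministic sequence $L$ and a constant $K_\delta$ such that, for large $N$, $P(\mathcal R_0(\widehat\Psi_L)>K_\delta\phi_N')\le\delta$ for all laws in $\mathcal P'(r)$.*

## 6. Proofs

Throughout, $\lambda=\lambda_L$ and $V(x)=\langle x,(C+\lambda)^{-1}x\rangle$. Assumption 2.1 gives $EV(X)=\sum_j\lambda_j/(\lambda_j+\lambda)\asymp L$. Under Assumption 2.2, (2.1) then gives
$$P(V(X)>tL)\lesssim t^{-\alpha/2}.\tag{6.1}$$

### 6.1 Proofs of Lemma 2.1 and of the results of Section 3

**Proof of Lemma 2.1.** If $\xi=\langle X,u\rangle$ has unit variance, then
$$E[\xi^21_D]\le\int_0^\infty\min\{P(D),\kappa t^{-\alpha/2}\}\,dt\lesssim P(D)^{1-2/\alpha}.$$
Summation over the coordinates of $TX$ gives the first part of (2.1). For $D=\{\|TX\|^2>tE\|TX\|^2\}$ it yields $tP(D)\lesssim P(D)^{1-2/\alpha}$, which is the second part.

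For (2.2), split each $Z_i$ at the norm $N^{2/\alpha}$. The average of the small parts has variance $O(N^{4/\alpha-2})$. The large parts have mean norm $O(N^{2/\alpha-1})$.

For (2.3), normalize so that $E\|T_1X\|^2=E\|T_2X\|^2=1$. Apply (2.2) to $Z=T_2X\otimes T_1X$, whose norm is at most $\|T_1X\|^2+\|T_2X\|^2$. ∎

**Proof of Proposition 3.1.** Consider the vectors $u$ with $\langle(C+\lambda)u,u\rangle=1$, and let $\varphi(t)=\min(t^2,h^2)$. By (2.1) and Chebyshev's inequality, a constant $h$ can be chosen so that $E\varphi(\langle X,u\rangle)\ge\langle Cu,u\rangle-1/16$ for all such $u$.

The function $\varphi$ is $2h$-Lipschitz. Symmetrization and contraction (Ledoux and Talagrand, 1991) give
$$E\sup_u\Big\{E\varphi(\langle X,u\rangle)-\frac1N\sum_i\varphi(\langle X_i,u\rangle)\Big\}\le4h\sqrt{EV(X)/N}.$$
This is at most $1/16$ if $L\le cN$. By the bounded differences inequality, the supremum exceeds $1/8$ with probability at most $e^{-cN}$. Deleting $L$ terms lowers the average by at most $h^2L/N\le1/16$.

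Hence $\langle\widehat C_Iu,u\rangle\ge\langle Cu,u\rangle-1/4$, which is the first inequality in (3.1). On the span of $v_1,\dots,v_L$ it gives $\langle\bar Cu,u\rangle\ge\lambda\|u\|^2/2$, so $\bar\lambda_L\ge\lambda/2$.

Let $k=\lfloor L/4\rfloor$, and let $T$ project onto the span of $\{v_j:j>k\}$. By (2.1) and (2.2), $\operatorname{tr}(T\widehat C)\le2\sum_{j>k}\lambda_j\lesssim L\lambda$, except with probability $O(N^{2/\alpha-1})$. Since $\bar C\le2\widehat C$, the Ky Fan inequality gives
$$\frac L4\,\bar\lambda_{\lceil L/2\rceil}\le\sum_{j>k}\bar\lambda_j\le2\operatorname{tr}(T\widehat C)\lesssim L\lambda.\qquad∎$$

**Lemma 6.1.** *Under Assumptions 2.1 and 2.2, if $\langle Cw,w\rangle=1$, $D$ is an event and $t\ge1$, then*
$$\big\|(C+\lambda)^{-1/2}E[\langle X,w\rangle X1_D]\big\|\lesssim P(D)^{1-2/\alpha},\tag{6.2}$$
$$E\big[\langle X,w\rangle^2\min\{V(X),tL\}\big]\lesssim Lt^{2-\alpha/2}.\tag{6.3}$$

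*Proof.* The left side of (6.2) is at most the supremum of $E[\langle X,w\rangle\langle X,u\rangle1_D]$ over $\langle Cu,u\rangle\le1$. Apply the Cauchy–Schwarz inequality and (2.1). By (2.1) and (6.1), the left side of (6.3) equals
$$L\int_0^tE\big[\langle X,w\rangle^21\{V(X)>yL\}\big]\,dy\lesssim L\int_0^ty^{1-\alpha/2}\,dy.\qquad∎$$

**Proof of Theorem 3.2.** Assume $\langle Cw,w\rangle=1$. Ties are broken by independent uniform variables $U_i$, the pairs $(\ell(X_i),U_i)$ being ordered lexicographically. Let $(\ell^*,U^*)$ be the $L$th largest pair in the second half of the sample.

Let $\mathcal F$ be generated by the first half, by $(\ell^*,U^*)$ and by the set of deleted indices. For an independent copy $(X,U)$, put
$$D=\{(\ell(X),U)\ge(\ell^*,U^*)\},\qquad p=P(D\mid\mathcal F).$$
Given $\mathcal F$, the retained curves are iid with the law of $X$ conditioned on $D^c$. The variable $p$ is distributed as the $L$th smallest of $n$ uniform variables, so $P(p>4L/n)\le e^{-L}$.

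If $\widehat C_0$ satisfies (3.1), then $\lambda/2\le\hat\lambda_{0L}\le K_0\lambda$, and therefore
$$K_0^{-1}\langle x,(\widehat C_0+\lambda)^{-1}x\rangle\le\ell(x)\le3V(x).\tag{6.4}$$
By (6.1), we can choose $t\asymp(N/L)^{2/\alpha}$, $t\geq1$, with $nP(V(X)>tL)\le L/4$. Then fewer than $L$ curves of the second half have $V(X_i)>tL$, except with probability $(e/4)^L$.

Let $\mathcal E_0\in\mathcal F$ be the event that $\widehat C_0$ satisfies (3.1), $p\le4L/n$ and $\ell^*\le3tL$. Let $\mathcal E$ be its intersection with the event of Proposition 3.1 for the second half. The preceding estimates give the stated probability.

*Bias.* We have
$$E[\widetilde C\mid\mathcal F]-C=\frac{pC-E[X\otimes X\,1_D\mid\mathcal F]}{1-p}.$$
By (6.2), on $\mathcal E_0$ the conditional mean of $(C+\lambda)^{-1/2}(\widetilde C-C)w$ has norm $O((L/N)^{1-2/\alpha})$.

*Variance.* On $\mathcal E_0$ the conditional variance is at most
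$$\frac2{n-L}\,E\big[\langle X,w\rangle^2V(X)1\{\ell(X)\le3tL\}\mid\widehat C_0\big].\tag{6.5}$$
The estimated leverage need not be uniformly comparable to $V$ from below, but a pointwise comparison suffices. Fix $x$ and let $u=(C+\lambda)^{-1}x$. By the Cauchy–Schwarz inequality,
$$V(x)^2\le\langle x,(\widehat C_0+\lambda)^{-1}x\rangle\,\langle(\widehat C_0+\lambda)u,u\rangle,$$
and the last factor has expectation $V(x)$. Hence (6.4) and Markov's inequality give
$$P\big(\mathcal E_0\cap\{\ell(x)\le3tL\}\big)\le\min\{1,\ 3K_0tL/V(x)\}.$$
By Fubini's theorem and (6.3), the expectation of (6.5) over $\mathcal E_0$ is therefore at most a constant times
$$N^{-1}E\big[\langle X,w\rangle^2\min\{V(X),tL\}\big]\lesssim\frac LN\,t^{2-\alpha/2}\asymp(L/N)^{2-4/\alpha}.\qquad∎$$

### 6.2 Proofs of the results of Section 4

Fix $j$ and suppose Assumptions 2.1 and 2.3 hold. Put $g_k=|\lambda_k-\lambda_j|$ for $k\ne j$, $g_j=\min_{k\ne j}g_k$, and $T_j=\sum_kg_k^{-1/2}v_k\otimes v_k$.

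**Lemma 6.2.** *Let $C'=C+\Delta$ be a covariance operator with eigenpairs $\lambda'_k,v'_k$, and suppose $\eta=\|T_j\Delta T_j\|\le1/4$. Then $|\lambda_j'-\lambda_j|\le\eta g_j$. The component $y$ of $v'_j$ orthogonal to $v_j$ satisfies*
$$\|y\|\le\tfrac43\|T_j^2\Delta v_j\|+\tfrac83\,\eta\,g_j^{-1/2}\|T_j\Delta v_j\|.$$

*Proof.* The first claim follows from $C-\eta T_j^{-2}\le C'\le C+\eta T_j^{-2}$ and the min-max principle.

The eigenvalue equation gives $y=T_jST_j\Delta v_j'$. Here $S$ is diagonal in the basis $(v_k)$, with entries $g_k/(\lambda_j'-\lambda_k)$ for $k\ne j$ and $0$ for $k=j$, so $\|S\|\le4/3$. Substituting $v'_j=\langle v_j',v_j\rangle v_j+y$, we get
$$\|T_j^{-1}y\|\le\tfrac43\|T_j\Delta v_j\|+\tfrac13\|T_j^{-1}y\|.$$
Thus $\|T_j^{-1}y\|\le2\|T_j\Delta v_j\|$. The same substitution, together with $\|T_j\|=g_j^{-1/2}$, now gives the bound on $\|y\|$. ∎

**The laws used in lower bounds.** Let $(e_k)$ be an orthonormal basis and $C_\bullet=\sum_kk^{-a}e_k\otimes e_k$. For small $p$ and a symmetric finite rank operator $J$ with $\|J\|\le1/2$, define
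$$P_{p,J}=(1-p)\,\mathcal N(0,C_\bullet)+p\,\mathcal N\big(0,\ p^{-2/\alpha}C_\bullet^{1/2}(I+J)C_\bullet^{1/2}\big).$$
Its covariance operator is
$$\varsigma\big\{C_\bullet+\varrho\,C_\bullet^{1/2}JC_\bullet^{1/2}\big\},\qquad\varsigma=1-p+p^{1-2/\alpha},\quad\varrho=p^{1-2/\alpha}/\varsigma.\tag{6.6}$$
This operator lies between $C_\bullet/2$ and $2C_\bullet$. Also, $E|\langle X,u\rangle|^\alpha\lesssim\langle C_\bullet u,u\rangle^{\alpha/2}$. So Assumptions 2.1 and 2.2 hold.

**Proof of Theorem 4.1.** (i) Summing the gaps gives $g_k\gtrsim|k^{-a}-j^{-a}|$ for $k\ne j$, and $g_j\gtrsim j^{-a-1}$. Hence
$$\sum_k\lambda_k/g_k\lesssim j\log(ej),\qquad\sum_k\lambda_j\lambda_k/g_k^2\lesssim j^2.$$
Let $\Delta=\widehat C-C$ and $\epsilon_N=N^{2/\alpha-1}$. By (2.3),
$$E\eta\lesssim\epsilon_Nj\log(ej),\qquad E\|T_j^2\Delta v_j\|\lesssim\epsilon_Nj,\qquad g_j^{-1/2}E\|T_j\Delta v_j\|\lesssim\epsilon_Nj\log^{1/2}(ej).$$
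The claim follows from Lemma 6.2, since the loss is at most $\sqrt2\|y\|$.

(ii) Take $p=1/(2N)$ and $J=\pm\mu(e_j\otimes e_{j+1}+e_{j+1}\otimes e_j)$. Choose $\mu\le1/2$ so that $\mu\varrho=c\min(\varrho,1/j)$, with $c$ small. The eigenvalues of the operator in braces in (6.6) differ from those of $C_\bullet$ only at $j$ and $j+1$, by at most $cj^{-a-1}$. So Assumption 2.3 holds.

The $j$th eigenfunction is $\cos\vartheta\,e_j\pm\sin\vartheta\,e_{j+1}$, where $\tan2\vartheta\asymp j\mu\varrho$. The two samples can be coupled to coincide with probability at least $1-Np=1/2$. Hence every estimator has loss at least a multiple of $\vartheta$, with probability at least $1/4$, under one of the two laws. ∎

**Proof of Theorem 4.2.** Let $\bar C$ be $\widetilde C$ or $\widehat C$, and $\Delta=\bar C-C$. When (3.1) holds,
$$\|\bar CQ\|\le K_0\lambda,\qquad\|Q(C+\lambda)^{1/2}\|^2\le\tfrac43(K_0+1)\lambda.\tag{6.7}$$
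We first show that
$$E[1_{\mathcal E}\|Q\Delta w\|^2]\lesssim\lambda\rho^2\langle Cw,w\rangle,\qquad w\in H.\tag{6.8}$$
In case (i), this follows from (6.7) and Theorem 3.2.

In case (ii), assume $\langle Cw,w\rangle=1$. Write $\widehat C=C_1+C_2$, where $C_2$ collects the terms with $V(X_i)>tL$. By Lemma 6.1 and (6.1),
$$E\|(C+\lambda)^{-1/2}(C_1-C)w\|^2\lesssim\frac LNt^{2-\alpha/2}+t^{2-\alpha}.$$
The extreme curves need no truncation, because $0\le C_2\le\widehat C$ gives
$$\|QC_2w\|^2\le\|QC_2Q\|\,\langle C_2w,w\rangle\le K_0\lambda\langle C_2w,w\rangle .$$
By (2.1) and (6.1), $E\langle C_2w,w\rangle\lesssim t^{1-\alpha/2}$.

The choice $t=N/L$ now gives (6.8) with $\rho^2=(L/N)^{\alpha/2-1}$. If $t=K_\delta N^{2/\alpha}$ instead, then $C_2=0$ with probability at least $1-\delta$. Including this event in $\mathcal E$ gives (6.8) with $\rho^2=LN^{4/\alpha-2}$.

Let $\Pi$ project onto the $v_j$ with $\lambda_j>2K_0\lambda$. All these indices are smaller than $L$, and all other indices are at least $cL$. So $\|Q(I-\Pi)b\|^2$ is bounded by the first term in (4.1).

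Next, $\bar CQ\Pi-Q\Pi C=Q\Delta\Pi$. We solve this equation by iteration, as in Bhatia (1997, Section VII.2):
$$Q\Pi b=-\sum_{k\ge0}\bar C^kQ\,\Delta\,C^{-k-1}\Pi b.\tag{6.9}$$
By (6.7), the remainder after $k$ steps has norm at most $2^{-k}\|b\|$. The vectors $C^{-k-1}\Pi b$ are deterministic. Minkowski's inequality and (6.8) thus give
$$\big(E[1_{\mathcal E}\|Q\Pi b\|^2]\big)^{1/2}\lesssim\lambda^{1/2}\rho\sum_{k\ge0}(K_0\lambda)^k\|C^{-k-1/2}\Pi b\|\le2\lambda^{1/2}\rho\,\|C^{-1/2}\Pi b\|.\qquad∎$$

### 6.3 Proofs of the upper bounds of Section 5

**Proof of Proposition 5.1.** Let $n'$ be the number of pairs used by $\bar\Psi$, and let $\bar\lambda_j,\bar v_j$ be the corresponding eigenpairs. Then
$$\bar\Psi-\Psi=-\Psi Q+\sum_ia_i\otimes\varepsilon_i,\qquad a_i=\frac1{n'}\sum_{j\le L}\frac{\langle X_i,\bar v_j\rangle}{\bar\lambda_j}\,\bar v_j,\tag{6.10}$$
$$\sum_ia_i\otimes a_i=\frac1{n'}\sum_{j\le L}\bar\lambda_j^{-1}\,\bar v_j\otimes\bar v_j.\tag{6.11}$$
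For a unit vector $y$, Jensen's inequality gives $\|C^\gamma y\|^2\le\langle Cy,y\rangle^{2\gamma}$. By (6.7), $\|C^\gamma Qb\|^2\lesssim\lambda^{2\gamma}\|Qb\|^2$ on $\mathcal E$. Apply (4.1) to $b=\Psi^*f$ and sum over the vectors $f$ of an orthonormal basis of the response space. This bounds $E[1_{\mathcal E}\|\Psi QC^\gamma\|_{\mathcal S}^2]$ by the first two terms of the proposition.

By (3.1), $\langle C\bar v_j,\bar v_j\rangle\le4\bar\lambda_j$ for $j\le L$. Given the regressors and the tie-breaking variables, the noise term therefore has mean square at most
$$\frac{\sigma^2}{n'}\sum_{j\le L}\frac{\|C^\gamma\bar v_j\|^2}{\bar\lambda_j}\lesssim\frac{L\lambda^{2\gamma-1}}N.\qquad∎$$

**Proofs of Theorems 5.2(i) and 5.3(i).** Condition (1.3) holds with $s$ in place of $r$. Hence the first term in braces in Proposition 5.1 is $O(L^{-2s})$, and so is the third, because $N\asymp L^{2s+a+1}$. The second is at most a constant times
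$$\rho^2L^{-a}S(L),\qquad S(L)=\sum_{k:\,2^k\le L}2^{k(a-2s)}.$$
If $s\le a/2$, then $S(L)\lesssim L^{a-2s}\log L$ and $\rho^2\log L\to0$, so this term is $O(L^{-2s})$.

If $s>a/2$, then $S(L)\lesssim1$, and we need $\rho^2\lesssim L^{a-2s}$. Comparison of exponents gives
$$\begin{aligned}(L/N)^{2-4/\alpha}&\lesssim L^{a-2s}&&\iff s\le r_*,\\(L/N)^{\alpha/2-1}&\lesssim L^{a-2s}&&\iff s\le r_*-a(\alpha-2)/(4-\alpha),\\LN^{4/\alpha-2}&\lesssim L^{a-2s}&&\iff s\le r_*-1/2.\end{aligned}\tag{6.12}$$
In each line the two sides are of the same order when $s$ equals the threshold. The first line covers $\widetilde\Psi_L$, and the other two cover $\widehat\Psi_L$. Markov's inequality completes the proof. ∎

**Proof of Theorem 5.4.** Let $s=\min(r,r_*)$ and $L_*=N^{1/(2s+a+1)}$. Denote by $\mathcal E_L$ the event of Theorem 3.2. On $\mathcal E_L$, (3.1) gives $\hat s_L^2\asymp L^{a+1}/N$.

For $L\ge L_*$ we have $S(L)\lesssim(L/L_*)^aS(L_*)$. The preceding proof then shows that
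$$E[1_{\mathcal E_L}\|\Psi Q\|_{\mathcal S}^2]\lesssim(L_*/L)^a\,L^{a+1}/N.$$

By (6.11), the Gram matrix of the $a_i$ has trace $\hat s_L^2/\sigma^2$, and on $\mathcal E_L$ its norm is $O(\hat s_L^2/L)$. Write the squared norm of the noise term as
$$\sum_i\|a_i\|^2\|\varepsilon_i\|^2+\sum_{i\ne l}\langle a_i,a_l\rangle\langle\varepsilon_i,\varepsilon_l\rangle,$$
and condition on the design. The first sum has mean at most $\hat s_L^2$. By the von Bahr–Esseen inequality, its $q$th absolute central moment is $O(\hat s_L^{2q}L^{1-q})$. The second sum has mean zero and variance $O(\hat s_L^4/L)$. Consequently,
$$P\big(\|\widetilde\Psi_L-\Psi\|_{\mathcal S}>3\hat s_L\big)\lesssim(L_*/L)^a+L^{1-q}+e^{-cL}+N^{2/\alpha-1}.$$

Let $L_0$ be the first power of two exceeding $ML_*$, with $M$ a large constant. Summing over the grid, we see that $\|\widetilde\Psi_L-\Psi\|_{\mathcal S}\le3\hat s_L$ for all grid points $L\ge L_0$, except with probability $O(M^{-a})+o(1)$. By Proposition 3.1, with probability tending to one, $\hat s_L^2\lesssim L^{a+1}/N$ at all grid points.

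On these events $\hat L\le L_0$, and
$$\|\widetilde\Psi_{\hat L}-\Psi\|_{\mathcal S}\le3\hat s_{\hat L}+6\hat s_{L_0}\lesssim(L_0^{a+1}/N)^{1/2}.\qquad∎$$

**Proof of the upper bound in Theorem 5.5.** By (2.2), $\|\widehat C-C\|\le K_\delta N^{2/\alpha-1}$ with probability at least $1-\delta/2$. Take
$$L=\big\lfloor c_\delta\min\{N^{1/(2r+a+1)},\,N^{(1-2/\alpha)/a}\}\big\rfloor,$$
with $c_\delta$ so small that $\|\widehat C-C\|\le\lambda/4$ on this event. Then (3.1) holds, for a suitable constant $K_0$.

Since $r\ne a$, the series (6.9) gives, with constants depending on $\delta$,
$$\|Q\Pi\Psi^*\|_{\mathcal S}^2\le4\|\widehat C-C\|^2\|C^{-1}\Pi\Psi^*\|_{\mathcal S}^2\lesssim N^{4/\alpha-2}\max\{1,L^{2a-2r}\}\lesssim N^{4/\alpha-2}+L^{-2r}.$$
Also $\|(I-\Pi)\Psi^*\|_{\mathcal S}^2\lesssim L^{-2r}$. As before, the noise term has conditional mean square $O(L^{a+1}/N)$. All these terms are $O(\phi_N')$. ∎

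### 6.4 Proofs of the lower bounds of Section 5

We take scalar responses $Y=\langle X,b\rangle+\varepsilon$, with independent $\mathcal N(0,\sigma^2)$ errors. Functional responses are covered by multiplying $Y$ by a fixed unit vector $f$. An estimator $\bar\Psi$ then yields $\bar b=\bar\Psi^*f$, and the operator norm of $(\bar\Psi-\Psi)C^\gamma$ is at least $\|C^\gamma(\bar b-b)\|$.

Let $L=\lceil N^{1/(2s+a+1)}\rceil$ and $B=\{L+1,\dots,2L\}$.

**Proof of Theorem 5.2(ii).** We construct laws in $\mathcal P(r)$, indexed by $\theta\in\{-1,1\}^B$, whose slopes have the form
$$b_\theta=\beta_1e_1+\sum_{k\in B}\theta_k\beta_ke_k,\qquad\beta_k\asymp\mu L^{-s-1/2}\quad(k\in B).\tag{6.13}$$
Here $\mu$ is a small constant, and the $\beta$'s do not depend on $\theta$.

If $r<r_*$, take $X\sim\mathcal N(0,C_\bullet)$, $\beta_1=0$ and $\beta_k=\mu L^{-r-1/2}$. Condition (1.3) holds for $\mu\le2^{-r}$.

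If $r\ge r_*$, let $X$ have the law $P_{p,J_\theta}$, where
$$p=L/N,\qquad J_\theta=\mu(e_1\otimes u_\theta+u_\theta\otimes e_1),\qquad u_\theta=L^{-1/2}\sum_{k\in B}\theta_ke_k.$$
Let $b_\theta$ be the leading unit eigenfunction of its covariance operator. Then (1.3) holds for every $r$.

To check Assumption 2.3, apply Lemma 6.2 to $C_\bullet$ and $\Delta=\varrho C_\bullet^{1/2}J_\theta C_\bullet^{1/2}$. For every $j$ we have $g_1\gtrsim1$, and $k^{-a}/g_k\lesssim1+L/(1+|k-j|)$ for $k\in B$. Hence
$$\eta\le2\mu\varrho\,\|T_jC_\bullet^{1/2}e_1\|\,\|T_jC_\bullet^{1/2}u_\theta\|\lesssim\varrho\sqrt{\log L}\to0$$
uniformly in $j$. Each eigenvalue thus moves by a vanishing fraction of the adjacent gaps.

The operators $C_\bullet+\Delta$ for different $\theta$ are conjugate under sign changes of the $e_k$, $k\in B$. Their largest eigenvalue $\Lambda$, and $\beta_1=\langle b_\theta,e_1\rangle>0$, therefore do not depend on $\theta$. Both tend to one. The eigenvalue equation gives the form (6.13), with
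$$\beta_k=\frac{\beta_1\,\mu\varrho\,L^{-1/2}k^{-a/2}}{\Lambda-k^{-a}}.$$
By the first line of (6.12) at $s=r_*$,
$$\beta_k^2\asymp\mu^2(L/N)^{2-4/\alpha}L^{-a-1}\asymp\mu^2L^{-2r_*-1},$$
as required.

Now let $\theta$ and $\theta'$ differ only in coordinate $k$. We bound the Kullback–Leibler divergence between the two samples by the chain rule.

* The regressors contribute nothing if $r<r_*$. If $r\geq r_*$, by convexity they contribute at most $Np$ times the divergence between the rare Gaussian components. This is $O(Np\|J_\theta-J_{\theta'}\|_{\mathcal S}^2)=O(\mu^2Np/L)=O(\mu^2)$.
* The responses contribute $2N\sigma^{-2}\beta_k^2E\langle X,e_k\rangle^2\lesssim\mu^2NL^{-2s-1-a}\le\mu^2$.

For small $\mu$, Pinsker's inequality shows that the total variation distance is at most $1/2$.

We conclude by Assouad's argument. Averaged over $\theta$, the sign of $\langle\bar b,e_k\rangle$ differs from $\theta_k$ with probability at least $1/4$, for each $k\in B$. So for some $\theta$ there are at least $L/8$ wrong signs with probability at least $1/8$.

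Since $C\ge C_\bullet/2$ and $2\gamma\le1$, the Löwner–Heinz inequality gives $C^{2\gamma}\ge C_\bullet^{2\gamma}/2$. On the above event, therefore,
$$\|C^\gamma(\bar b-b_\theta)\|^2\gtrsim L\cdot L^{-2a\gamma}\cdot L^{-2s-1}\asymp\phi_N(s).\qquad∎$$

**Proof of Theorem 5.3(ii).** Suppose first that $r\le r_\circ$. The preceding proof used a design that does not depend on $\theta$, but it does not directly cover an oracle choice of $m$, so we treat both cases by a direct argument. Let $\hat b_m$ be the slope estimate, and $Q_m=I-\widehat P_m$ the projection onto the complement of $\hat v_1,\dots,\hat v_m$. By (6.10),
$$\|\hat b_m-b\|^2=\|Q_mb\|^2+\frac{\sigma^2}N\sum_{j\le m}\frac{\zeta_j^2}{\hat\lambda_j},\tag{6.14}$$
where, given the regressors, the $\zeta_j$ are iid standard normal.

Let $m_0=\lceil c_1L\rceil$, with $c_1$ a small constant. By Proposition 3.1, with probability tending to one,
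$$\hat\lambda_{m_0}\ge m_0^{-a}/2,\qquad\hat\lambda_{\lceil m_0/2\rceil}\lesssim m_0^{-a}$$
for the designs below, which have covariance $C_\bullet$. The second sum in (6.14) is then at least a constant times $L^{a+1}/N\asymp L^{-2s}$ for all $m\ge m_0$, again with probability tending to one. It remains to choose the law so that $\|Q_{m_0}b\|^2\gtrsim L^{-2s}$ with probability bounded below.

Let $\Pi_B$ project onto the span of $\{e_k:k\in B\}$. For both designs we will check that $\|\Pi_B\widehat C\Pi_B\|\le KL^{-a}$ with probability tending to one. Since $\widehat P_{m_0}\le\widehat C/\hat\lambda_{m_0}$, a small $c_1$ then ensures that
$$\|\widehat P_{m_0}\Pi_B\|\le1/2.\tag{6.15}$$
We use the standard fact that a $k\times l$ standard Gaussian matrix has squared norm at most $9\max(k,l)$, with probability tending to one as $\max(k,l)\to\infty$.

*The case $r\le r_\circ$.* Take $X\sim\mathcal N(0,C_\bullet)$ and $b=L^{-r}e_{L+1}/2^r$. The bound on $\Pi_B\widehat C\Pi_B$ follows from the fact just quoted. By (6.15), $\|Q_{m_0}b\|\ge\|b\|/2$.

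*The case $r>r_\circ$.* Now $s=r_\circ$. Put
$$\tau^2=\min(N/L,\ N^{2/\alpha}),\qquad p=\tau^{-\alpha},$$
so that $1\le Np=o(L)$. Let $R$ equal $c_0\tau$ with probability $p$ and $c_0$ otherwise, where $c_0\to1$ is determined by $ER^2=1$. Take $b=e_1$ and
$$X=\sum_kk^{-a/2}R_kG_ke_k,$$
where the $G_k$ are iid standard normal and independent of $R$. Here $R_k=R$ for $k\in\{1\}\cup B$, and $R_k=1$ otherwise. The covariance is $C_\bullet$, and Assumption 2.2 holds because $ER^\alpha\le2$.

With probability tending to one, at most $L$ observations have the large value of $R$. Hence
$$\|\Pi_B\widehat C\Pi_B\|\le9L^{-a}(N+\tau^2L)/N\le18L^{-a},$$
and (6.15) applies.

Let $z=(\widehat C-\langle\widehat Ce_1,e_1\rangle)e_1$. Since $Q_{m_0}$ commutes with $\widehat C$,
$$\|Q_{m_0}z\|\le\|\widehat C\|\,\|Q_{m_0}e_1\|,$$
and $\|\widehat C\|\le2$ with probability tending to one by (2.3). By independence, $E\|z-\Pi_Bz\|^2=O(1/N)$.

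Given the variables $R^{(i)}$ and $G_1^{(i)}$ of all observations, the coordinates $\langle z,e_k\rangle$, $k\in B$, are independent centered normal with variances $k^{-a}W$, where
$$W=N^{-2}\sum_i(R^{(i)})^4(G_1^{(i)})^2.$$
The number of $i$ with $R^{(i)}=c_0\tau$ and $|G_1^{(i)}|\ge1$ is binomial with mean at least $0.3Np\ge0.3$. By the Paley–Zygmund inequality, $W\gtrsim\tau^{4-\alpha}/N$ with probability bounded below. Thus, with probability bounded below,
$$\|\Pi_Bz\|^2\gtrsim L^{-a}\,\frac LN\,\tau^{4-\alpha}=L^{-a}\rho_\circ^2\asymp L^{-2r_\circ},$$
where the last step uses (6.12). Since $1/N=o(L^{-2r_\circ})$, (6.15) gives, with probability bounded below,
$$2\|Q_{m_0}e_1\|\ge\tfrac12\|\Pi_Bz\|-\|z-\Pi_Bz\|\gtrsim L^{-r_\circ}.\qquad∎$$

**Proof of the lower bound in Theorem 5.5.** The Gaussian construction in the proof of Theorem 5.2(ii) works for every $r$, with $s=r$, and lies in $\mathcal P'(r)$. It gives the first term of $\phi_N'$.

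For the second term, let $m=\lceil N^{(1-2/\alpha)/a}\rceil$ and $p=1/(2N)$. Let $\xi$ equal $\pm(m^{-a}/p)^{1/2}$ with probability $p/2$ each, and zero otherwise, independently of the $G_k$. Define
$$X_\pm=\sum_{k\ne m}k^{-a/2}G_ke_k+\xi\,(e_1\pm e_m).$$
Since $|\xi|\lesssim N^{1/\alpha}$, the required tail bound for $\|X_\pm\|$ holds.

On the span of $e_1$ and $e_m$, the covariance has diagonal entries $1+m^{-a}$ and $m^{-a}$, and off-diagonal entries $\pm m^{-a}$. Its eigenvalues there are $1+O(m^{-a})$ and $m^{-a}+O(m^{-2a})$. As $a>1$, Assumptions 2.1 and 2.3 hold for large $N$. The eigenfunctions are
$$v_1^\pm=\cos\vartheta\,e_1\pm\sin\vartheta\,e_m,\qquad v_m^\pm=\mp\sin\vartheta\,e_1+\cos\vartheta\,e_m,\qquad\vartheta\asymp m^{-a}.$$

Take $b_\pm=\frac12(v_1^\pm\pm m^{-r}v_m^\pm)$, which satisfies (1.3). The two slopes have the same coefficient of $e_1$, and
$$\|b_+-b_-\|=\sin\vartheta+m^{-r}\cos\vartheta\asymp m^{-\min(a,r)}.$$
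With probability at least $1/2$, all $N$ copies of $\xi$ vanish, and then the two samples coincide. Hence $m^{-2\min(a,r)}\asymp N^{-2(1-2/\alpha)\min(r/a,1)}$ is a lower bound. ∎
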